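\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheorem}{Main Theorem}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\osc}{\operatorname{osc}}

\begin{document}

\title[Mixing for Allen--Cahn by comparison]
{Exponential mixing for the Allen--Cahn equation with localized white noise
via the comparison principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives a short proof of a theorem of Liu, Xiang and Zhang: the 1D
stochastic Allen--Cahn equation with localized white noise is exponentially
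mixing. The original proof uses Malliavin calculus, Carleman estimates and
global controllability. We use the comparison principle instead. An explicit
moving subsolution shows that a constant force in the first noise direction
makes every solution nonnegative within a fixed time. A Cameron--Martin shift
turns this fact into a contraction on increasing observables. The argument
needs only one forced mode, and it also gives exponential synchronization,
uniformly in the initial data.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{Sec 1}

\subsection{Background and motivation}\label{Sec 1.1}

A random force may be degenerate in frequency or in space. For white noise
acting on a few Fourier modes, a general theory of mixing was built by Hairer
and Mattingly \cite{HM-06,HM-08,HM-11}. For forces supported in a subdomain,
Shirikyan treated the Navier--Stokes system with bounded noise \cite{Shi-15} and
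the Burgers equation with white noise \cite{Shi-18}.

Liu, Xiang and Zhang \cite{LXZ-26} recently proved exponential mixing for the 1D
Allen--Cahn equation with localized white noise, provided that sufficiently many
modes are forced. Here the unforced equation may have many equilibria. Their
proof verifies the criterion of \cite{HM-08}. It derives the asymptotic strong
Feller property from Malliavin calculus, a Carleman estimate and convex duality,
and it derives irreducibility from the quasi-static deformation method of
\cite{CT-04}. To our knowledge this is the only proof available so far. In
\cite{LXZ-26b} the same authors extend their method to a coupled
Navier--Stokes--heat system.

A separate line of work concerns dynamics that preserve an order. It goes back
to the splitting condition of Dubins and Freedman \cite{DF-66} and of
Bhattacharya and Lee \cite{BL-88}; see \cite{CS-04,FGS-17} for its counterpart in
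the theory of synchronization by noise. The work closest to ours in method is
that of Butkovsky and Scheutzow \cite{BS-20}. They obtain exponential ergodicity
from a \emph{swap condition}, and apply it to reaction--diffusion equations on
the torus, where a single Brownian motion with an everywhere positive profile
suffices.

We show that in one dimension the order can be swapped by a force supported in
an arbitrarily small interval. This gives an elementary proof of the theorem of
\cite{LXZ-26}, under weaker hypotheses.

\subsection{Main result}\label{Sec 1.2}

Fix $\nu,\lambda>0$ and $0\leq a<b\leq\pi$. On the space $H=L^2(0,\pi)$, with
norm $\|\cdot\|$, we study
\begin{equation}\label{eq AC}
\begin{cases}
\partial_tu-\nu\partial_x^2u+u^3-\lambda u=\frac{dW}{dt}(t,x),
   \quad x\in(0,\pi),\;t>0,\\
u|_{x=0,\pi}=0,\\
u(0,\cdot)=u_0\in H.
\end{cases}
\end{equation}
The noise is built from independent standard Brownian motions $\beta_j$ and real
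coefficients $b_j$:
\begin{equation}\label{eq W}
W(t,x)=\sum_{j\in\N^+}b_j\beta_j(t)\psi_j(x),\qquad
\psi_j(x)=\sqrt{\tfrac{2}{b-a}}\,\sin\Big(j\pi\frac{x-a}{b-a}\Big)
\mathbf 1_{[a,b]}(x).
\end{equation}
For $\gamma>0$, let $\mathcal O_\gamma$ be the set of $f\in C^1(H)$ for which
\begin{equation*}
\|f\|_\gamma:=\sup_{u\in H}e^{-\gamma\|u\|^2}\big(|f(u)|+\|\nabla f(u)\|\big)
<\infty .
\end{equation*}

\begin{maintheorem}
Assume that
\begin{equation}\label{eq hyp}
B:=\sum_{j\in\N^+}b_j^2<\infty\quad\text{and}\quad b_1\neq0.
\end{equation}
Then \eqref{eq AC},\eqref{eq W} has exactly one invariant probability measure
$\mu_*$ on $H$. Furthermore, there is $\alpha>0$ with the following property.
For every $\gamma>0$ there is $C>0$ such that
\begin{equation}\label{eq mixing}
\left|\E f(u(t,u_0))-\int_Hf\,d\mu_*\right|
\leq Ce^{-\alpha t}\exp\left(\gamma\|u_0\|^2\right)\|f\|_\gamma
\qquad\forall\,f\in\mathcal O_\gamma,\;u_0\in H,\;t\geq0.
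\end{equation}
\end{maintheorem}

The Main Theorem of \cite{LXZ-26} assumes that $\sum_jj^2b_j^2\leq B_0$ and that
$b_j\neq0$ for $1\leq j\leq N_*(B_0)$, and it gives \eqref{eq mixing} for some
$\gamma>0$. It therefore follows from the statement above, with $N_*=1$ for
every $B_0$. One mode is the least possible, since for $\lambda>\nu$ the
unforced equation has several equilibria \cite[Section 5.3]{Henry-81}.

Our argument is specific to scalar equations in one space dimension. It does not
give the gradient estimate or the controllability theorems of \cite{LXZ-26}, and
it does not apply to the Navier--Stokes system.

\subsection{Obstruction and ingredients}\label{Sec 1.3}

The proof combines a classical contraction argument with one deterministic
construction.

\medskip
\noindent 1.3.1. \emph{Probabilistic framework.}
Solutions of \eqref{eq AC} driven by the same noise stay ordered. Suppose that
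one admissible force drives every solution above a common level at time $T$, and
that another drives every solution below it. Then $P_T$ contracts the
oscillation of bounded increasing observables. This is the mechanism of
\cite{DF-66,BL-88}. To pass from increasing observables to the $L^2$-distance,
we follow \cite{BS-20} and bound the distance between ordered states by the
increment of an increasing functional. Both steps are short, and we prove them
in full.

\medskip
\noindent 1.3.2. \emph{The obstruction.}
Our force $M\psi_1$ vanishes outside $[a,b]$. However large $M$ is, it can lift
the solution elsewhere only by making the phase $+\sqrt\lambda$ invade the phase
$-\sqrt\lambda$. But the two wells of the potential have equal depth, so the
front that joins them has speed zero.

\medskip
\noindent 1.3.3. \emph{A moving subsolution.}
We add a small exponential to the standing front and obtain a \emph{strict}
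subsolution. Strictness allows this profile to move at a small positive speed
and to withstand a small noise. We send one copy of it from $(a,b)$ towards each
end of the interval. Joining the two copies creates an error only inside
$(a,b)$, where $M\psi_1$ absorbs it.

Building subsolutions from perturbed fronts is an idea of Fife and McLeod
\cite{FM-77}. Static controls and comparison arguments for bistable equations
appear in \cite{PTZ-19}. The function that joins the two copies is of the type
used as a weight by Fursikov and Imanuvilov \cite{FI-96}.

\subsection{Organization of the paper and notation}

Section~\ref{Sec 2} sets up the equation and proves the comparison principle.
Section~\ref{Sec 3} constructs the subsolution and deduces synchronization.
Section~\ref{Sec 4} concludes the proof. Two routine estimates are proved in the
Appendix.

We write $F(s)=s^3-\lambda s$, $Q_T=[0,T]\times[0,\pi]$ and $s_+=s\vee0$. The
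operator $A=-\nu\partial_x^2$ has domain $D(A)=H^2(0,\pi)\cap H_0^1(0,\pi)$. The
order on $H$ is the pointwise order almost everywhere. A function
$f\colon H\to\R$ is \emph{increasing} if $u\leq u'$ implies $f(u)\leq f(u')$, and
$\osc f=\sup f-\inf f$. Condition \eqref{eq hyp} is assumed throughout. Constants
$C$ may depend on $\nu,\lambda,a,b,\{b_j\}$ and $\gamma$, but never on $t$, $f$
or the initial data.

\section{Probabilistic setup and comparison principle}\label{Sec 2}

This section recalls the standard solution theory, rewrites \eqref{eq AC} as a
PDE with a random coefficient, and proves the comparison principle for that PDE.

\subsection{Well-posedness and Markovian framework}\label{Sec 2.1}

Let $Z(t)=\int_0^te^{-A(t-s)}dW(s)$ be the stochastic convolution. The following
facts are textbook material; see \cite[Chapters 4 and 5]{LR-15}.

\begin{proposition}\label{prop wp}
For each $u_0\in H$, equation \eqref{eq AC} has a unique adapted solution
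$u(t)=u(t,u_0)$ with paths in
$C([0,\infty);H)\cap L^2_{loc}([0,\infty);H_0^1(0,\pi))$. It is a measurable
function of $W$, and it satisfies
\begin{gather}
u(t)=e^{-At}u_0-\int_0^te^{-A(t-s)}F(u(s))\,ds+Z(t),\label{eq mild}\\
d\|u\|^2=\left(-2\nu\|\partial_xu\|^2-2\|u\|_{L^4}^4+2\lambda\|u\|^2+B\right)dt
+2\langle u,dW\rangle.\label{eq Ito}
\end{gather}
The solutions form a Markov family, and the semigroup
$P_tf(u_0)=\E f(u(t,u_0))$ is Feller.
\end{proposition}

We also need the next two lemmas, which are proved in the Appendix.

\begin{lemma}\label{lemma Z}
The field $Z$ has a continuous version. For all $T,\varepsilon>0$,
\begin{equation*}
\E\|Z\|_{C(Q_T)}^2<\infty\quad\text{and}\quad
\Pb\left(\|Z\|_{C(Q_T)}\leq\varepsilon\right)>0.
\end{equation*}
\end{lemma}

\begin{lemma}\label{lemma moment}
Let $V_\gamma(u)=\exp(\gamma\|u\|^2)$. For every $\gamma>0$ there is $C>0$ such
that, for all $t\geq0$,
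\begin{equation*}
P_tV_\gamma\leq CV_\gamma\quad\text{and}\quad
\int_0^t\E\|\partial_xu(s,0)\|^2ds\leq Ct.
\end{equation*}
\end{lemma}

\subsection{Comparison principle}\label{Sec 2.2}

For $z\in C(Q_T)$, set
\begin{equation*}
\cL_zv=\partial_tv-\nu\partial_x^2v+F(v+z).
\end{equation*}
We call $v$ \emph{regular on $(s,T]$} if
$v\in H^1(r,T;H)\cap L^2(r,T;H^2(0,\pi))$ for all $r\in(s,T)$. Such a function is
continuous on $(s,T]\times[0,\pi]$. Given $h\in H$, a \emph{solution of
$\cL_zv=h$} is a function $v\in C([0,T];H)$ that is regular on $(0,T]$, vanishes
at $x=0,\pi$, and satisfies the equation almost everywhere. Its initial value
may be any element of $H$. Since $F$ is odd,
\begin{equation}\label{eq odd}
\cL_zv=h\quad\Longleftrightarrow\quad\cL_{-z}(-v)=-h.
\end{equation}

Almost surely, $v=u-Z$ is a solution of $\cL_Zv=0$. Indeed, the inequality
$\|u\|_{L^6}^6\leq C\|u\|^4\|\partial_xu\|^2$ gives $F(u)\in L^2(0,T;H)$. The
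claim then follows from \eqref{eq mild}, because the heat equation with zero
initial value and a source in $L^2(0,T;H)$ has its solution in
$H^1(0,T;H)\cap L^2(0,T;D(A))$; see \cite[Section 7.1.3]{Evans-10}.

\begin{lemma}\label{lemma comp}
Let $z\in C(Q_T)$ and $0\leq s<T$, and let $v_1,v_2$ be regular on $(s,T]$.
Suppose that
\begin{equation*}
\cL_zv_1\leq\cL_zv_2\ \text{ a.e.},\qquad v_1\leq v_2\ \text{ at }x=0,\pi,\qquad
\lim_{t\downarrow s}\|(v_1-v_2)_+(t)\|=0.
\end{equation*}
Then $v_1\leq v_2$ on $(s,T]\times[0,\pi]$.
\end{lemma}

\begin{proof}
The function $w=(v_1-v_2)_+$ vanishes at $x=0,\pi$. Multiply
$\cL_zv_1-\cL_zv_2\leq0$ by $w$ and integrate in $x$. Since $F'\geq-\lambda$, we
get
\begin{equation*}
\frac12\frac{d}{dt}\|w\|^2+\nu\|\partial_xw\|^2\leq\lambda\|w\|^2 .
\end{equation*}
Gronwall's inequality gives $w=0$.
\end{proof}

Taking $z=Z$, we obtain
\begin{equation}\label{eq order}
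u_0\leq u_0'\quad\Longrightarrow\quad u(t,u_0)\leq u(t,u_0')\quad\text{a.s.}
\end{equation}
In particular, $P_t$ maps bounded increasing Borel functions to bounded
increasing Borel functions.

\section{Global positivity and synchronization}\label{Sec 3}

The core of the paper is the following deterministic statement, proved in
Section~\ref{Sec 3.1}. The same control works for all initial states.

\begin{theorem}[Global positivity under a static control]\label{thm pos}
There are $T,M,\varepsilon>0$, depending only on $\nu,\lambda,a,b$, with the
following property. If $\|z\|_{C(Q_T)}\leq\varepsilon$, then every solution of
$\cL_zv=M\psi_1$ satisfies $v(T)\geq0$.
\end{theorem}

In Section~\ref{Sec 3.2} we deduce its probabilistic consequence.

\begin{proposition}[Uniform synchronization]\label{prop sync}
There are $C,\alpha>0$ such that
\begin{equation*}
\E\|u(t,u_0)-u(t,u_0')\|^2\leq Ce^{-2\alpha t}
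\qquad\forall\,u_0,u_0'\in H,\;t\geq1.
\end{equation*}
\end{proposition}

\subsection{Global positivity}\label{Sec 3.1}

The proof has three steps. We first show that every solution rises almost to the
level $-\sqrt\lambda$. We then construct a profile that starts below this level.
Finally we slide the profile under the solution.

\subsubsection{Step 1: A lower bound independent of the initial state}

\begin{lemma}\label{lemma down}
Let $z\in C(Q_T)$, and let $v$ be a solution of $\cL_zv=h$ with $h\geq0$. Then
\begin{equation*}
v(t,x)\geq-r(t),\quad\text{where}\quad
r(t)=\sqrt\lambda+\|z\|_{C(Q_T)}+(2t)^{-1/2},\quad 0<t\leq T.
\end{equation*}
\end{lemma}

\begin{proof}
For $s\geq\sqrt\lambda$ we have
$F(s)=s(s+\sqrt\lambda)(s-\sqrt\lambda)\geq(s-\sqrt\lambda)^3$. Since
$r-z\geq\sqrt\lambda+(2t)^{-1/2}$,
\begin{equation*}
\cL_z(-r)=(2t)^{-3/2}-F(r-z)\leq0\leq h.
\end{equation*}
At $x=0,\pi$ we have $-r<0=v$. As $t\downarrow0$, we have $r(t)\to\infty$ and
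$v(t)\to v(0)$ in $H$, so $\|(-r-v)_+(t)\|\to0$. Now apply
Lemma~\ref{lemma comp}.
\end{proof}

\subsubsection{Step 2: A strict subsolution}

\begin{lemma}\label{lemma profile}
There are $\delta>0$ and a smooth increasing function $g\colon\R\to\R$ such that
\begin{equation*}
g(-\infty)=-\sqrt\lambda-\delta,\qquad g(0)=0,\qquad
\nu g''>F(g)\ \text{ on }(-\infty,\pi].
\end{equation*}
\end{lemma}

\begin{proof}
Let $\kappa=\sqrt{\lambda/(2\nu)}$. The standing front
$k(y)=\sqrt\lambda\tanh(\kappa y-1)$ solves $\nu k''=F(k)$. Set
\begin{equation*}
\Lambda=3(\sqrt\lambda+1)^2,\qquad \ell=\sqrt{\Lambda/\nu},\qquad
Y=\kappa^{-1}+\pi,\qquad\delta=e^{-\ell Y},
\end{equation*}
and define
\begin{equation*}
G(y)=k(y)+\delta\big(e^{\ell y}-1\big).
\end{equation*}
Then $G$ is increasing, $G(-\infty)=-\sqrt\lambda-\delta$, and
\begin{equation}\label{eq G}
\nu G''-F(G)=\Lambda\delta e^{\ell y}-\big(F(G)-F(k)\big).
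\end{equation}
We check that \eqref{eq G} is positive for $y\leq Y$.
\begin{itemize}
\item If $y\leq0$, then $G\leq k\leq-\sqrt\lambda\tanh1<-\sqrt{\lambda/3}$. Since
$F$ is increasing on $(-\infty,-\sqrt{\lambda/3}]$, we have $F(G)-F(k)\leq0$.
\item If $0\leq y\leq Y$, then $-\sqrt\lambda\leq k\leq G\leq\sqrt\lambda+1$.
Since $F'\leq\Lambda$ on this range, we have
$F(G)-F(k)\leq\Lambda\delta(e^{\ell y}-1)$.
\end{itemize}
Finally, $G(0)<0<G(\kappa^{-1})$, so $G$ vanishes at some
$y_0\in(0,\kappa^{-1})$. Take $g=G(\cdot+y_0)$.
\end{proof}

\subsubsection{Step 3: Sliding the profile}

\begin{proof}[Proof of Theorem \ref{thm pos}]
Let $g$ and $\delta$ be as in Lemma~\ref{lemma profile}, and choose $L>\pi$ with
$g(\pi-L)\leq-\sqrt\lambda-\delta/2$. The inequality $\nu g''>F(g)$ is strict on
the compact interval $[-L,\pi]$. Hence there are $c>0$ and
$\varepsilon\in(0,\delta/4]$ such that
\begin{equation}\label{eq strict}
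cg'(y)-\nu g''(y)+F(g(y)+\sigma)\leq0
\qquad\forall\,y\in[-L,\pi],\;|\sigma|\leq\varepsilon.
\end{equation}
Set $t_0=8/\delta^2$ and $T=t_0+L/c$. Fix $a<a'<b'<b$ and a smooth function
$\xi\colon[0,\pi]\to[0,\pi]$ with
\begin{equation*}
\xi(x)=x\ \text{ on }[0,a'],\qquad\xi(x)=\pi-x\ \text{ on }[b',\pi].
\end{equation*}
Our subsolution is
\begin{equation*}
w(t,x)=g(y),\quad y=\xi(x)-c(T-t)\in[-L,\pi],
\qquad (t,x)\in[t_0,T]\times[0,\pi].
\end{equation*}
Let $\|z\|_{C(Q_T)}\leq\varepsilon$. We verify the three hypotheses of
Lemma~\ref{lemma comp}.

\smallskip
\noindent\emph{Differential inequality.} By \eqref{eq strict},
\begin{align*}
\cL_zw&=cg'(y)-\nu\xi'(x)^2g''(y)-\nu\xi''(x)g'(y)+F(g(y)+z)\\
&\leq\nu\big(1-\xi'(x)^2\big)g''(y)-\nu\xi''(x)g'(y).
\end{align*}
The last line is bounded, does not depend on $z$, and vanishes for
$x\notin[a',b']$. Since $\psi_1\geq0$ and $\min_{[a',b']}\psi_1>0$, we can fix
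$M>0$, independent of $z$, such that $\cL_zw\leq M\psi_1$. Let $v$ be any
solution of $\cL_zv=M\psi_1$.

\smallskip
\noindent\emph{Boundary values.} At $x=0,\pi$ we have $\xi=0$, so
$w\leq g(0)=0=v$.

\smallskip
\noindent\emph{Initial values.} Since $\varepsilon+(2t_0)^{-1/2}\leq\delta/2$,
Lemma~\ref{lemma down} gives
\begin{equation*}
w(t_0,x)\leq g(\pi-L)\leq-\sqrt\lambda-\delta/2\leq v(t_0,x).
\end{equation*}

\smallskip
Lemma~\ref{lemma comp} now yields $v(T,x)\geq w(T,x)=g(\xi(x))\geq0$.
\end{proof}

\subsection{Synchronization}\label{Sec 3.2}

Let $T,M,\varepsilon$ be the constants of Theorem~\ref{thm pos}. The next lemma
is the only place where $b_1\neq0$ is used.

\begin{lemma}\label{lemma osc}
There is $p\in(0,1)$ such that $\osc P_Tf\leq(1-p)\osc f$ for every bounded
increasing Borel function $f\colon H\to\R$.
\end{lemma}

\begin{proof}
It suffices to prove $\osc P_Tf\leq1-p$ when $0\leq f\leq1$. Let $m=M/b_1$ and
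\begin{equation*}
W^\pm(t)=W(t)\pm Mt\psi_1,\qquad
\rho^\pm=\exp\left(\mp m\beta_1(T)-\tfrac12m^2T\right).
\end{equation*}
Thus $W^\pm$ is obtained from $W$ by replacing $\beta_1(t)$ with
$\beta_1(t)\pm mt$. By the Cameron--Martin formula, $\rho^\pm d\Pb$ is a
probability measure under which $W^\pm|_{[0,T]}$ has the law that $W|_{[0,T]}$
has under $\Pb$.

Fix $u_0^+,u_0^-\in H$, and let $u^\pm$ be the solution of \eqref{eq AC} with
initial value $u_0^\pm$ and noise $W^\pm$. Then
\begin{equation}\label{eq CM}
P_Tf(u_0^\pm)=\E\left[\rho^\pm f(u^\pm(T))\right].
\end{equation}
As in Section~\ref{Sec 2.2}, $v^\pm=u^\pm-Z$ is a solution of
$\cL_Zv^\pm=\pm M\psi_1$. On the event
$\Omega_0=\{\|Z\|_{C(Q_T)}\leq\varepsilon\}$, Theorem~\ref{thm pos} and
\eqref{eq odd} give $v^-(T)\leq0\leq v^+(T)$, that is,
\begin{equation}\label{eq swap}
u^-(T)\leq Z(T)\leq u^+(T)\quad\text{on }\Omega_0.
\end{equation}

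Put $\rho=\mathbf 1_{\Omega_0}(\rho^+\wedge\rho^-)$ and $p=\E\rho$. This number
does not depend on $u_0^\pm$ or $f$. We have $p>0$ by Lemma~\ref{lemma Z}, and
$p<1$ because $\rho^+\neq\rho^-$ a.s. By \eqref{eq CM},
\begin{align*}
P_Tf(u_0^-)-P_Tf(u_0^+)
&=\E\left[\rho\big(f(u^-(T))-f(u^+(T))\big)\right]\\
&\quad+\E\left[(\rho^--\rho)f(u^-(T))\right]
-\E\left[(\rho^+-\rho)f(u^+(T))\right].
\end{align*}
The first expectation is nonpositive by \eqref{eq swap}. The second is at most
$\E(\rho^--\rho)=1-p$, and the third is nonnegative. Since $u_0^\pm$ are
arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop sync}]
As in \cite{BS-20}, consider the increasing functional
$\Phi(u)=\int_0^\pi u|u|\,dx$. For real numbers $s\leq r$ we have
$(r-s)^2\leq2(r|r|-s|s|)$. Hence
\begin{equation}\label{eq Phi}
\|u'-u\|^2\leq2\big(\Phi(u')-\Phi(u)\big)\quad\text{whenever }u\leq u'.
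\end{equation}
Lemma~\ref{lemma down} and \eqref{eq odd}, applied to $u-Z$ on $[0,1]$, give
$|u(1,u_0)|\leq\sqrt\lambda+1+2\|Z\|_{C(Q_1)}$. By Lemma~\ref{lemma Z}, it follows
that
\begin{equation*}
K:=\sup_{u_0\in H}\E\|u(1,u_0)\|^2<\infty.
\end{equation*}
So $|P_1\Phi|\leq K$, and $P_1\Phi$ is increasing by \eqref{eq order}. Each $P_s$
preserves monotonicity and does not increase oscillation. Iterating
Lemma~\ref{lemma osc}, we obtain
\begin{equation*}
\osc P_t\Phi\leq2K(1-p)^{\lfloor(t-1)/T\rfloor}\qquad\forall\,t\geq1.
\end{equation*}

Now let $u_0,u_0'\in H$. By \eqref{eq order}, both $u(t,u_0)$ and $u(t,u_0')$ lie
between $u(t,u_0\wedge u_0')$ and $u(t,u_0\vee u_0')$. Therefore \eqref{eq Phi}
yields
\begin{equation*}
\E\|u(t,u_0)-u(t,u_0')\|^2
\leq2\big(P_t\Phi(u_0\vee u_0')-P_t\Phi(u_0\wedge u_0')\big)
\leq4K(1-p)^{\lfloor(t-1)/T\rfloor}.
\end{equation*}
This is the claim, with $\alpha=-(2T)^{-1}\log(1-p)$.
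\end{proof}

\section{Exponential mixing}\label{Sec 4}

It remains to combine Proposition~\ref{prop sync} with the moment bounds of
Lemma~\ref{lemma moment}.

\begin{proof}[Proof of the Main Theorem]
\emph{Existence.} Let $\mu_t$ be the average over $s\in[0,t]$ of the laws of
$u(s,0)$. The family $\{\mu_t\}$ is tight, by Lemma~\ref{lemma moment} and the
compactness of the embedding $H_0^1(0,\pi)\subset H$. Let $\mu_*$ be a weak limit
point as $t\to\infty$. Since $P_t$ is Feller, $\mu_*$ is invariant by the
Krylov--Bogolyubov theorem \cite[Section 3.1]{DPZ-96}. Since $V_\gamma$ is
continuous and positive, Lemma~\ref{lemma moment} also gives
$\int_HV_\gamma\,d\mu_*<\infty$ for every $\gamma>0$.

\smallskip
\noindent\emph{Mixing.} Let $\gamma>0$ and $f\in\mathcal O_\gamma$. On the segment
joining $u$ and $u'$, the norm is at most $\|u\|\vee\|u'\|$. Hence
\begin{equation*}
|f(u)-f(u')|\leq\|f\|_\gamma\|u-u'\|\big(V_\gamma(u)+V_\gamma(u')\big).
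\end{equation*}
Apply this to $u(t,u_0)$ and $u(t,u_0')$ with $t\geq1$. The Cauchy--Schwarz
inequality, Proposition~\ref{prop sync} and the bound
$(P_tV_{2\gamma})^{1/2}\leq CV_\gamma$ give
\begin{equation}\label{eq two}
|P_tf(u_0)-P_tf(u_0')|
\leq Ce^{-\alpha t}\|f\|_\gamma\big(V_\gamma(u_0)+V_\gamma(u_0')\big).
\end{equation}
Inequality \eqref{eq two} also holds for $0\leq t\leq1$, because
$|P_tf|\leq\|f\|_\gamma P_tV_\gamma\leq C\|f\|_\gamma V_\gamma$. Integrating it in
$u_0'$ against $\mu_*$ and using $V_\gamma\geq1$, we obtain \eqref{eq mixing}.

\smallskip
\noindent\emph{Uniqueness.} Let $\mu$ be any invariant probability measure. For
bounded $f\in\mathcal O_\gamma$, \eqref{eq mixing} and dominated convergence give
$\int f\,d\mu=\int P_tf\,d\mu\to\int f\,d\mu_*$. Taking
$f=\cos\langle\cdot,h\rangle$ and $f=\sin\langle\cdot,h\rangle$ with $h\in H$, we
see that $\mu$ and $\mu_*$ have the same characteristic functional. Hence
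$\mu=\mu_*$.
\end{proof}

\appendix
\section{Auxiliary estimates}

\subsection{The stochastic convolution}

\begin{proof}[Proof of Lemma \ref{lemma Z}]
Since $B<\infty$, the paths of $W$ are a.s.\ $\frac25$-H\"older from $[0,T]$ to
$H$. Integration by parts gives
\begin{equation*}
Z(t)=e^{-At}W(t)+\int_0^tAe^{-Ar}\big(W(t)-W(t-r)\big)\,dr.
\end{equation*}
Recall that $\|A^\theta e^{-Ar}\|_{H\to H}\leq C_\theta r^{-\theta}$. In the norm of
$D(A^{1/3})$, the first term is therefore $O(t^{1/15})$ and the integrand is
$O(r^{-14/15})$. By dominated convergence, $Z$ is continuous with values in
$D(A^{1/3})$, which embeds in $C([0,\pi])$.

Thus $Z$ is a centered Gaussian random variable in the separable Banach space
$C(Q_T)$. The norm of such a variable has finite moments, and the support of its
law contains $0$; see \cite[Theorems 2.8.5 and 3.6.1]{Bogachev-98}.
\end{proof}

\subsection{Moment bounds}

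\begin{proof}[Proof of Lemma \ref{lemma moment}]
The martingale term in \eqref{eq Ito} has quadratic variation at most
$4B\|u\|^2dt$, and $\|u\|^4\leq\pi\|u\|_{L^4}^4$. By It\^o's formula, the drift
of $V_\gamma(u)$ is at most
\begin{equation*}
\gamma V_\gamma(u)\left(-\tfrac2\pi\|u\|^4+2(\lambda+\gamma B)\|u\|^2+B\right)
\leq C-V_\gamma(u),
\end{equation*}
because the bracket tends to $-\infty$ as $\|u\|\to\infty$. Applying a stopping
time argument and Fatou's lemma to $e^tV_\gamma(u(t))$, we get
$P_tV_\gamma\leq e^{-t}V_\gamma+C\leq(1+C)V_\gamma$.

Next, $-2s^4+2\lambda s^2\leq\lambda^2/2$ for all $s\in\R$. Taking expectations in
\eqref{eq Ito} with $u_0=0$ therefore gives
$2\nu\int_0^t\E\|\partial_xu(s,0)\|^2ds\leq(B+\pi\lambda^2/2)\,t$.
\end{proof}

\end{document}
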